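\documentclass[a4paper,twoside,12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ord}{\operatorname{ord}}

\title{Singular sets of holonomy maps\\ between the fibres of a pencil}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a foliation of $\PP^2$ with hyperbolic singularities and no invariant algebraic curve, or the one defined by a generic polynomial vector field. Consider also any pencil of curves whose base points are transverse and nonsingular for the foliation. We prove that for almost every member passing close to a singularity, every holonomy germ from almost any other member to it has a singular set of positive logarithmic capacity. Thus Loray's conjecture fails for each of these foliations, already for lines, and no choice of such a pencil restores it. The proof rests on a theorem of Lefschetz type, valid for all foliations of $\PP^2$: if one holonomy germ between two generic curves extends along almost every Brownian path, then all the others are branches of it.
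\end{abstract}

\section{Introduction}

By Painlev\'e's first theorem, the solutions of a rational differential equation $dy/dx=P(x,y)/Q(x,y)$ have only algebraic singularities outside a finite set of values of $x$. Much less is known about their dependence on the initial condition, that is, about the holonomy maps from one vertical line to another. Loray conjectured in~\cite{Loray} that these maps can be continued analytically along every path avoiding a countable set. They would then belong to the class of functions to which Khovanskii's topological Galois theory applies~\cite{Kh}. Ilyashenko asked the related question of their continuation along generic rays~\cite{Il}.

Calsamiglia, Deroin, Frankel and Guillot~\cite{CDFG} proved the conjecture for foliations defined by closed $1$-forms and disproved it for certain Riccati foliations. For a foliation with hyperbolic singularities and no invariant algebraic curve, they also found a holonomy germ with a Cantor set of singularities. The range of this germ lies in a curve built for the purpose, by approximating a bouquet of loops supplied by the dynamics, and its degree is not controlled. They left open whether such curves are exceptional, and whether a well chosen fibration of $\PP^2$ could have holonomy maps with good extension properties between its fibres. The later works of Hussenot~\cite{Hu} and of Alvarez and Hussenot~\cite{AH} concern Riccati foliations, for which a good fibration exists by definition.

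We show here that for a generic foliation the answer is negative. The pencil is prescribed in advance, and may for instance be that of the vertical lines. We find members of it between which not just one germ, but every germ, has a large singular set.

When the curve is prescribed, holonomy has to be continued along long paths in it, over which the local dynamics gives no control. We deal with this by a dichotomy. Near a hyperbolic singularity the foliation has a logarithmic first integral $\tau$, and we try to continue $\tau$ along a Brownian path of the curve. If this almost surely succeeds, a Lefschetz theorem shows that loops in the curve realize all the branches of $\tau$. Some of these branches are strong contractions, and they produce a Cantor set of singularities. If the continuation fails with positive probability, we insert infinitely many small loops in the Brownian path and turn the singularities of $\tau$ into singularities of one holonomy germ.

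Several ingredients come from earlier work. Obtaining singularities as asymptotic values of the inverse germ, by means of a contracting semi-group, is the method of~\cite{CDFG}. The continuation of holonomy along Brownian paths was introduced in~\cite{Hu}. Our Lefschetz theorem is modelled on Zariski's use of a pencil~\cite{Zar}. The difference is that the singular locus is now a union of leaves, in general dense. For multivalued functions singular along analytic subsets, restriction to subvarieties is studied in~\cite{Kh}.

\subsection{Statement of results}

Let $\F$ be a singular holomorphic foliation of $\PP^2$. We follow the terminology of~\cite{CDFG}. An \emph{admissible germ} from an algebraic curve $C_0$ to an algebraic curve $C_1$ is the holonomy germ of a leafwise path from $C_0$ to $C_1$, at whose ends the curves are transverse to $\F$. A point $x\in C_0$ is a \emph{singularity} of such a germ $h$ if, for some path $\alpha:[0,1]\to C_0$ ending at $x$, the germ $h$ extends analytically along $\alpha|_{[0,1)}$ but not along $\alpha$. A subset of a Riemann surface is \emph{polar} if it has zero outer logarithmic capacity in every chart. Countable sets are polar.

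A singularity of $\F$ is \emph{hyperbolic} if its two eigenvalues are nonzero and have non-real ratio. We call a leaf \emph{thick} if its closure meets some local transversal in a non-polar set. We call a hyperbolic singularity thick if the leaves of its two separatrices are. A pencil is \emph{regular} if it is spanned by two curves that meet transversally, at points outside $\Sing(\F)$. A pencil of lines is thus regular as soon as its base point is not a singularity.

\begin{theorem}\label{thm:main}
Let $\F$ be a foliation of $\PP^2$ with a thick hyperbolic singularity $q$. Let $(C_s)_{s\in\PP^1}$ be a regular pencil, and let $C_{s_0}$ be its member through $q$. For almost every $s$ in a neighbourhood of $s_0$:
\begin{enumerate}
\item some admissible germ from $C_s$ to itself has a non-polar singular set;
\item for almost every member $C'$ of this pencil, or of any other regular pencil, \emph{every} admissible germ from $C'$ to $C_s$ has a non-polar singular set.
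\end{enumerate}
\end{theorem}

Nothing is assumed about the other singularities. Some hypothesis on the separatrices is needed: closed logarithmic forms may have hyperbolic singularities, and they satisfy Loray's conjecture. Our hypothesis holds in both of the classical generic classes.

\begin{corollary}\label{cor:generic}
The conclusions of Theorem~\ref{thm:main} hold for every regular pencil
\begin{enumerate}
\item at every singularity of any foliation of $\PP^2$ with hyperbolic singularities and no invariant algebraic curve;
\item at every singularity in $\C^2$ of almost every polynomial vector field of degree $n\geq2$.
\end{enumerate}
In particular, for almost every equation $dy/dx=P/Q$ with $P$ and $Q$ of degree $n\geq 2$, there are two vertical lines such that all the admissible germs from the first to the second have uncountably many singularities.
\end{corollary}

The passage from one germ to all germs is given by the next result, which holds for every foliation.

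\begin{theorem}\label{thm:lefschetz}
Let $\F$ be a foliation of $\PP^2$ and let $C_1$ be a smooth non-invariant algebraic curve. For almost every member $C_0$ of a regular pencil:
\begin{enumerate}
\item if an admissible germ $h$ from $C_0$ to $C_1$ extends along almost every Brownian path of $C_0$, then every admissible germ from $C_0$ to $C_1$ is an analytic continuation of $h$;
\item if an admissible germ from $C_0$ to $C_1$ has a polar singular set, then so does every admissible germ from any smooth curve to $C_1$.
\end{enumerate}
\end{theorem}

Mar\'{\i}n observed the phenomenon of the first item in an explicit family of integrable equations (see~\cite{Marin} and \cite[Section 2]{CDFG}). By Theorem~\ref{thm:lefschetz} and \cite[Theorem 1.1]{CDFG}, it occurs for every foliation defined by a closed $1$-form: all the admissible germs from almost any line to a given non-invariant line are branches of a single function.

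Two questions remain open. We do not know whether Theorem~\ref{thm:main} holds for the members $C_s$ that stay far from the singularities. Our results also do not decide Ilyashenko's question about rays.

\subsection{Organization of the paper}

Section~\ref{s:integrals} deals with the analytic continuation of first integrals and proves Theorem~\ref{thm:lefschetz}. Section~\ref{s:local} describes the curves that pass close to a hyperbolic singularity. Theorem~\ref{thm:main} and Corollary~\ref{cor:generic} are proved in Section~\ref{s:generic}.

\section{Multivalued first integrals}\label{s:integrals}

We set $M=\PP^2\setminus\Sing(\F)$ and measure distances with the Fubini--Study metric. We use the following standard facts (see~\cite{MP} for those on Brownian motion). Polar sets have Hausdorff dimension zero. They are stable under countable unions, and under images and preimages by non-constant holomorphic maps. At positive times, a Brownian path almost surely avoids a given polar set, and it hits a compact non-polar set with positive probability. Non-constant holomorphic maps preserve Brownian paths, up to a change of time.

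\subsection{Generic curves}

Fix a countable atlas of $M$ by charts $(t,p)$ in which $\F$ is given by $dt=0$. A \emph{box} is a product $B=D\times D'$ of discs with rational centres and radii, relatively compact in one of these charts. Here $D$ is the disc of the variable $t$. There are countably many boxes. A set $\Sigma\subset M$ is \emph{negligible} if $t(\Sigma\cap B)$ has zero area for every box $B$.

\begin{lemma}\label{lem:meets}
A smooth algebraic curve $C\subset M$ is not invariant, and it meets every leaf.
\end{lemma}

\begin{proof}
The first assertion follows from the Camacho--Sad formula, since $C^2>0$. The second is the maximum principle of~\cite{CLS}, which we recall. In a box, $t|_C$ is open. Hence a leaf that misses $C$ does not accumulate on $C$, and it is relatively compact in $\PP^2\setminus C$. Let $C=\{Q=0\}$, with $Q$ homogeneous of degree $m$. Let $v$ be a homogeneous vector field on $\C^3$ defining $\F$, and let $v_0$ be the radial one. The field $v-\frac1m v(Q)\,v_0$ is tangent to the finite covering $\{Q=1\}$ of $\PP^2\setminus C$, on which it defines the lifted foliation. Its solutions over our leaf are bounded, hence entire, hence constant. This is absurd.
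\end{proof}

\begin{lemma}\label{lem:pencil}
Let $(C_s)$ be a regular pencil. There is a cofinite set $\mathcal P\subset\PP^1$ such that, for $s\in\mathcal P$, the curve $C_s$ is smooth and contained in $M$, and its points of tangency with $\F$ vary holomorphically with $s$ without splitting. If $\Sigma$ is negligible, almost every $C_s$ has no tangency in $\Sigma$.
\end{lemma}

\begin{proof}
Let $R$ be a rational function defining the pencil. All but finitely many members are smooth, contained in $M$, and transverse to $\F$ at the base points. The tangencies between $\F$ and the levels of $R$ form an algebraic curve. Let $\Gamma$ be the union of its components on which $R$ is not constant. Outside finitely many values, $R|_\Gamma$ is an unramified covering, which gives the first assertion. No component of $\Gamma$ is invariant, for $dR$ would vanish along it. Therefore $\Gamma\cap\Sigma$ has zero area in $\Gamma$, and so does its image under $R$.
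\end{proof}

A box $B$ is \emph{adapted} to a smooth curve $C$ if $C\cap B$ is connected and $t:C\cap B\to D$ is proper, with at most one critical point. This map is then conjugate to $z\mapsto z^k$ for some $k\geq1$. Every point of a smooth curve $C\subset M$ lies in arbitrarily small adapted boxes: take $D$ small with respect to $D'$. We always choose them so that the curves close to $C$ still meet $B$ in a connected set that is proper over $D$, and so that $C$ has no tangency on $\partial B$. They are then adapted to the nearby curves on which the tangencies of $C$ do not split.

\subsection{The domain of a first integral}

Let $f$ be a germ at a point of $M$ of a non-constant holomorphic first integral, with values in a Riemann surface. Its \emph{domain} $U$ is the space of all the germs obtained from $f$ by analytic continuation in $M$. It is a connected complex surface with a countable basis, and the projection $\pi:U\to M$ is a local biholomorphism.

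In a box, a first integral is a function of $t$ alone. Hence leafwise paths lift to $U$. Moreover $\pi^{-1}(B)$ is a disjoint union of products $S\times D'$, where $S$ is a connected Riemann surface and $t:S\to D$ is a local biholomorphism. We call $S$ a \emph{sheet} over $B$. There are countably many sheets in all.

For a smooth curve $C$, let $U_C=\pi^{-1}(C)$. Where $C$ is transverse to $\F$, germs of functions on $C$ are the same as germs of first integrals. Thus, away from a finite subset of $C$, the components of $U_C$ are the Riemann surfaces of the restrictions to $C$ of the germs in $U$.

A component of $U_C$ is \emph{complete} if the Brownian paths of $C$ almost surely lift to it for all time. A sheet over $B$ is complete if the Brownian paths of $D$ almost surely lift to it until they exit $D$. The probability that the lift fails is a nonnegative harmonic function of the starting point, so its vanishing does not depend on that point. The projection of a complete component or sheet omits only a polar set.

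Let $\Sigma(U)$ be the union, over all boxes $B$ and all complete sheets $S$ over $B$, of the plaques of $B$ omitted by $S$. This set is negligible. A smooth curve $C\subset M$ is \emph{generic for $U$} if it has no tangency with $\F$ in $\Sigma(U)$.

\begin{proposition}\label{prop:connected}
If $C$ is generic for $U$ and $U_C$ has a complete component, then $U_C$ is connected.
\end{proposition}

We begin with two local statements.

\begin{lemma}\label{lem:box}
Let $C$ be generic for $U$, let $W$ be a complete component of $U_C$, and let $B$ be a box adapted to $C$. If $S$ is a sheet over $B$ such that $S\times D'$ meets $W$, then $S$ is complete and $(S\times D')\cap U_C\subset W$.
\end{lemma}

\begin{proof}
A Brownian path of $D$ avoids the critical value of $t|_C$. By properness it lifts to a Brownian path of $C\cap B$, up to a change of time, and the latter lifts to $W$. So $S$ is complete. Now $(S\times D')\cap U_C$ is the fibre product of $S$ and $C\cap B$ over $D$, a finite branched covering of $S$. If $t|_C$ has no critical point in $B$, its degree is one. Otherwise the critical value has a preimage in $S$, because $C$ is generic, and the fibre over this preimage is a single point. In both cases the covering is connected.
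\end{proof}

\begin{lemma}\label{lem:slide}
Let $C_*\subset M$ be a smooth curve, covered by a finite family $\mathcal B$ of adapted boxes. There is an open neighbourhood $N$ of $C_*$ such that the following holds for all curves $C$ and $C'$ close enough to $C_*$. Assume that $C$ is generic for $U$, that the boxes of $\mathcal B$ are adapted to $C$, and that $W$ is a complete component of $U_C$. Let $\Omega$ be the component of $\pi^{-1}(N)$ containing $W$. Then $\Omega\cap U_C=W$, and every component of $U_{C'}$ contained in $\Omega$ is complete.
\end{lemma}

\begin{proof}
Choose $\varepsilon$ so that every set of diameter at most $5\varepsilon$ that meets $C_*$ lies in a box of $\mathcal B$. Let $N$ be a finite union of boxes of diameter less than $\varepsilon$, adapted to $C_*$ and covering it. If $C$ is close to $C_*$, it lies in $N$ and meets all the plaques of these small boxes. Hence every $x\in N$ is joined to $C$ by a leafwise path of diameter less than $\varepsilon$. We call such a path, or a lift of it to $U$, a \emph{slide}.

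Let $u$ and $u'$ belong to a connected open subset of $\pi^{-1}(N)$ whose projection has diameter less than $\varepsilon$. Let $v$ and $v'$ be the ends of slides issued from them. Then $v$ and $v'$ are joined in $U$ by a path lying over a single box of $\mathcal B$. By Lemma~\ref{lem:box}, $v\in W$ if and only if $v'\in W$. So the property that a slide from $u$ ends in $W$ does not depend on the slide, and is locally constant in $u$. It holds on $W$, hence on $\Omega$. Using constant slides we get $\Omega\cap U_C=W$.

Suppose that the lift to $\Omega$ of a Brownian path of $C'$ ceases to exist at a finite time. From some rational time until then, the path stays in the ball of radius $\varepsilon$ around its position $x$ at that rational time. This ball contains the slides from $x$ and lies in a box of $\mathcal B$. The corresponding sheet meets $W$, so it is complete by Lemma~\ref{lem:box}. By the Markov property and conformal invariance, the event has probability zero.
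\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:connected}]
Let $W$ be the complete component, and pick $\tilde o\in W$ over a point $o\in C$. Take a second curve of the same degree that passes through $o$ and meets $C$ transversally. The two curves span a regular pencil $(C_s)$ with $o$ as a base point. Let $\mathcal P$ be given by Lemma~\ref{lem:pencil}. Call $s\in\mathcal P$ generic if $C_s$ is generic for $U$; these parameters are dense. Let $W_s$ be the component of $U_{C_s}$ containing $\tilde o$.

We first show that $W_s$ is complete for every $s\in\mathcal P$. Lemma~\ref{lem:slide} with $C_*=C$ gives this for the members close to $C$. Applied with $C_*=C_{s_*}$, it shows that every $s_*\in\mathcal P$ has a neighbourhood with the following property: if $W_s$ is complete for one generic $s$ in it, then $W_s$ is complete for all $s$ in it. Since $\mathcal P$ is connected, the claim follows.

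Let $U'$ be the complement in $U$ of the preimages of the base points and of the members $C_s$ with $s\notin\mathcal P$. It is connected. Each $u\in U'$ lies over a unique member $C_{s(u)}$. On the dense set where $s(u)$ is generic, put $\chi(u)=1$ if $u\in W_{s(u)}$ and $\chi(u)=0$ otherwise. Given $u_*\in U'$, apply Lemma~\ref{lem:slide} with $C_*=C_{s(u_*)}$, and let $\Omega$ be the component of $\pi^{-1}(N)$ containing $\tilde o$. For generic $s$ near $s(u_*)$ we have $W_s=\Omega\cap U_{C_s}$. On a small connected neighbourhood of $u_*$, the function $\chi$ is therefore equal to $1$ if $u_*\in\Omega$ and to $0$ if not. So $\chi$ extends to a locally constant function on $U'$, and $\chi\equiv1$. Thus $U_{C_s}=W_s$ for generic $s$.

Finally, apply Lemma~\ref{lem:slide} with $C_*=C$, and let $u\in U_C$. A small connected neighbourhood of $u$ meets $U_{C_s}=W_s\subset\Omega$ for some generic member $C_s$ close to $C$. Hence $u\in\Omega\cap U_C=W$.
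\end{proof}

\subsection{Proof of Theorem~\ref{thm:lefschetz}}

At a point where $C_1$ is transverse to $\F$, the projection onto $C_1$ along the plaques is a germ of first integral with values in $C_1$. These germs continue one another along $C_1$, so they have the same domain $U$. Since leafwise paths lift to $U$, every admissible germ with range in $C_1$ is the restriction of an element of $U$. By Lemma~\ref{lem:pencil}, almost every member $C_0$ is generic for $U$. The first item is then Proposition~\ref{prop:connected}.

Suppose that an admissible germ $h$ from $C_0$ to $C_1$ has a polar singular set. It extends along every path avoiding this set, hence along almost every Brownian path. So $U_{C_0}$ is connected. Let $h'$ be an admissible germ from a smooth curve $C$ to $C_1$, and let $x$ be a singularity of $h'$. Discarding countably many points, we may assume that $C$ is transverse to $\F$ at $x$ and that the leaf of $x$ is nowhere tangent to $C_0$. By Lemma~\ref{lem:meets} there is an admissible germ $g:(C,x)\to(C_0,x')$. It carries the final part of a path leading $h'$ to its singularity to a path of $C_0$. Along this path an element of $U_{C_0}$ extends up to $x'$, but not to $x'$. As $U_{C_0}$ is connected, $x'$ is a singularity of $h$. Countably many holonomy maps $g$ suffice for all the points $x$, so the singular set of $h'$ is polar. \qed

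\section{Curves near a hyperbolic singularity}\label{s:local}

Let $q$ be a hyperbolic singularity. By Poincar\'e's linearization theorem, there are coordinates in a bidisc $\Delta=\{|z_1|,|z_2|<1\}$ centred at $q$ in which $\F$ is generated by $z_1\partial_{z_1}+\lambda z_2\partial_{z_2}$, with $\lambda\notin\mathbb R$. On the complement $\Delta^*$ of the axes we have the first integral
\[ \tau=\log z_2-\lambda\log z_1, \]
whose branches differ by the lattice $\Lambda=2\pi i(\mathbb Z+\lambda\mathbb Z)$. In the coordinates $\log z_1,\log z_2$, the levels of $\tau$ are convex. Hence two points of $\Delta^*$ where $\tau$ takes the same value modulo $\Lambda$ are joined by a leafwise path in $\Delta^*$. The holonomy of this path preserves $\tau$ modulo $\Lambda$.

Suppose that a smooth curve $C$ crosses the axis $\{z_2=0\}$ transversally at a point $b\neq q$ of $\Delta$. A branch of $e^\tau=z_2z_1^{-\lambda}$ is then a coordinate on $C$ centred at $b$. Inverting it, we obtain a $2\pi i$-periodic universal covering
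\[ \Phi:H=\{\re\tau<c_0\}\longrightarrow C\cap\Delta^* \]
of a punctured disc around $b$. We call $\Phi$ a \emph{cusp} of $C$. Its local inverses are restrictions of branches of $\tau$. By the previous paragraph, if $\tau_0$ is one of them and $\ell\in\Lambda$, then
\begin{equation}\label{eq:admissible}
\Phi(\tau_0+\ell)\ \text{ is an admissible germ from $C$ to $C$, whenever it is defined.}
\end{equation}

The next definition asks that one can move deeper into the cusp by continuing $\Phi$ along a closed loop of the $\tau$-plane.

\begin{definition}\label{def:wrap}
The curve $C$ \emph{wraps around} $q$ if it has a cusp $\Phi$ for which there exist a rational number $c<c_0$, a vector $P\in\Lambda$ with $\re P<0$, a segment $I\subset\{\re\tau=c\}$ of length $2\pi$, an open disc $G\supset I$ and a finite set $V\subset G\setminus I$ such that:
\begin{enumerate}
\item[(i)] each point of $V$ is, modulo $\Lambda$, the value of $\tau$ at a point of $\Delta^*$ where $C$ is tangent to $\F$;
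\item[(ii)] the germ of $\Phi$ along $I$ extends analytically along every path in $G\setminus V$;
\item[(iii)] some loop in $G\setminus V$ based on $I$ transforms $\Phi$ into $\Phi(\,\cdot+P)$.
\end{enumerate}
\end{definition}

Conjugating by subsegments of $I$, we see that (iii) then holds for every base point in $I$.

\begin{lemma}\label{lem:wrap}
Let $R$ be a rational function, holomorphic at $q$, with $R(q)=0$. Assume that $R$ does not vanish identically on either axis. For $s\neq0$ small enough, the curve $C_s=\{R=s\}$, if smooth, wraps around $q$.
\end{lemma}

\begin{proof}
The series of $R$ contains pure powers of both variables. Consider the edge of its Newton polygon that ends on the axis of the powers of $z_1$. It gives positive integer weights $m,n$ such that the part $R_0$ of $R$ of lowest weighted degree, say $d$, contains a power of $z_1$ and at least one monomial involving $z_2$. Write $s=\epsilon^{d}$, $z_1=\epsilon^mx_1$ and $z_2=\epsilon^nx_2$. This rescaling preserves the foliation and adds a constant to $\tau$. As $\epsilon\to0$, the rescaled curve converges on compact sets to $\{R_0=1\}$, which is smooth by Euler's identity.

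We first study this limit. It crosses $\{x_2=0\}$ transversally at some point $b\neq0$. Let $Y$ be its irreducible component through $b$, let $\Phi_0$ be the cusp of $Y$ at $b$, and let $Y^*=Y\cap(\C^*)^2$. The function $x_1$ is not constant on $Y$, because the restriction of $R_0$ to the vertical line through $b$ is not constant. At each puncture of $Y^*$, the form $d\tau$ has a simple pole with residue
\[ r=\ord x_2-\lambda\ord x_1\neq0 .\]
At some puncture $\ord x_1\neq0$, and there $\re(2\pi i r)\neq0$. Hence $d\tau$ has a period $-P$ on $Y^*$, with $P\in\Lambda$ and $\re P<0$.

Take a loop with this period, based at a point $\Phi_0(a)$, and follow it by the image under $\Phi_0$ of the segment $[a,a+P]$. Call $\gamma$ the resulting path. The continuation of $\tau$ along $\gamma$, starting from the value $a$, describes a closed loop. If this loop avoids the critical values of $\tau$, it transforms $\Phi_0$ into $\Phi_0(\,\cdot+P)$. Let $G$ be an open disc containing this loop and the vertical segment of length $2\pi$ centred at $a$. Let $K_0\subset Y^*$ be a compact subsurface whose interior contains $\gamma$ and the image of that segment under $\Phi_0$.

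Near a puncture with residue $r$, the function $\re(\tau/r)$ is single-valued and tends to $-\infty$. So there is a larger compact subsurface $K_1\subset Y^*$ with the following property: along every path of $K_1$ from $K_0$ to $\partial K_1$, the values of $\tau$ form a set of diameter greater than $\operatorname{diam}G+1$.

For small $\epsilon$, the union of $K_1$ and a disc around $b$ can be pushed into the rescaled curve $C_s$ by a smooth embedding, close to the inclusion, that preserves $x_2$ near $b$. This changes $\tau$ by a uniformly small single-valued function, so it does not change the periods. We thus get on $C_s$ a cusp $\Phi$, a path $\gamma$ and subsurfaces $K_0\subset K_1$ with the same properties, where $\operatorname{diam}G+1$ is replaced by $\operatorname{diam}G$. Returning to the original coordinates only translates $G$ and $a$.

Let $V$ be the finite set of the points of $G$ that are congruent modulo $\Lambda$ to a critical value of $\tau$ on $K_1$. This gives (i). Move the vertical segment slightly, to a segment $I$ with rational real part that misses $V$. A lift, starting on $\Phi(I)$, of a path of $G\setminus V$ cannot reach $\partial K_1$ and meets no critical point. By compactness it exists along the whole path, which gives (ii). A small perturbation of $\gamma$ gives (iii).
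\end{proof}

\section{Generic foliations}\label{s:generic}

We keep the notation of Section~\ref{s:local}. From now on $U$ is the domain of $\tau$, seen as a first integral with values in $\C$. The germs of $U$ define a holomorphic function on $U$ and on each of its sheets, which we still denote by $\tau$. If $C$ has a cusp $\Phi$, the local inverses of $\Phi$ all lie in one component $W$ of $U_C$. We treat separately the cases where $W$ is complete and where it is not.

\subsection{The complete case}

\begin{proposition}\label{prop:complete}
Let $q$ be thick, and let $C$ be generic for $U$ and have a cusp. If $W$ is complete, then some admissible germ from $C$ to itself has a singular set containing a Cantor set of positive Hausdorff dimension.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:connected}, $U_C=W$. So any two germs of $U$ at a point of $C$ are related by continuation along a loop \emph{of $C$}.

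We first find a branch of $\tau$ that is holomorphic at the centre $b$ of the cusp. Let $L$ be the leaf of $b$. It is thick and every leaf meets $C$, so $\overline L\cap C$ is not polar. Since $W$ omits only a polar subset of $C$, the set $\pi(U)$ meets $\overline L$. This set is open and is a union of leaves, so it contains $L$. Hence $U$ contains a germ at $b$. This germ has the form $\varphi(e^\tau)$, with $\varphi$ holomorphic and non-constant near $0$. Put
\[ \psi(\tau)=\varphi(e^\tau). \]
The function $\psi$ is defined and bounded on a left half-plane $H'\subset H$. Let $P_0=\pm2\pi i\lambda$, with the sign chosen so that $\re P_0<0$. Turning around $q$ in the axis $\{z_2=0\}$ shows that the germs $\varphi(e^{\tau+jP_0})$ at $b$ also belong to $U$.

Let $\tau_0$ be a local inverse of $\Phi$ at a point $o$, with $\tau_0(o)\in H'$. Choose a loop $\omega$ of $C$, based at $o$, that transforms $\tau_0$ into $\tau_0+P_0$. Choose $j\geq0$ so large that the continuation of $\tau_1=\tau_0+jP_0$ along $\omega$ takes its values in $H'$. The germs $\tau_1$ and $\psi\circ\tau_1$ both belong to $U_C$, so there is a loop $\sigma$ of $C$ that transforms the first into the second. For $n\geq0$, let $\gamma_n$ be the loop $\sigma$ followed by $n$ times $\omega$. It transforms $\tau_1$ into $\psi_n\circ\tau_1$, where
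\[ \psi_n(\tau)=\psi(\tau+nP_0). \]
The values taken by the continuation of $\tau_1$ along $\gamma_n$ are either values taken along $\sigma$ or elements of $\psi(H')$. So they lie in a closed disc $G_1$ that does not depend on $n$. We take $G_1$ centred at $\varphi(0)$.

Let $\nu$ be the order of vanishing of $\varphi-\varphi(0)$ at $0$. As $n\to\infty$, the function $e^{-\nu nP_0}(\psi_n-\varphi(0))$ converges on compact sets to a nonzero multiple of $e^{\nu\tau}$. Fix a closed disc $G_0\subset G_1$ centred at $\varphi(0)$, of radius less than $\pi/(2\nu)$. For large $n$, the map $\psi_n$ is defined near $G_1$, satisfies $|\psi_n'|<1/2$ there, is injective near $G_0$, and sends $G_1$ into $G_0\setminus\{\varphi(0)\}$. Moreover $\psi_n(G_1)$ shrinks to $\varphi(0)$. We can therefore choose two such integers $n_1,n_2$ with $\psi_{n_1}(G_1)\cap\psi_{n_2}(G_1)=\emptyset$. The two maps are bi-Lipschitz contractions of $G_0$ with disjoint images, so their limit set $\mathcal K$ is a Cantor set of positive dimension.

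Let $\xi\in\mathcal K$ be coded by the sequence $(i_k)$, with $i_k\in\{n_1,n_2\}$. Continue $\tau_1$ along the infinite path $\alpha=\gamma_{i_1}\gamma_{i_2}\cdots$. By induction, the germ obtained after $k$ loops is $\psi_{i_1}\circ\cdots\circ\psi_{i_k}\circ\tau_1$, and the values taken during the next loop lie in $\psi_{i_1}\circ\cdots\circ\psi_{i_k}(G_1)$. Thus the continuation of $\tau_1$ stays in $G_1$ and converges to $\xi$, while $\alpha$ has no limit in $C$. The critical points of $\tau$ on $W$ are isolated. We avoid them by smaller and smaller detours, which keeps both properties.

Choose $\ell\in\Lambda$ with $G_1+\ell\subset H$. By~\eqref{eq:admissible}, $g=\Phi(\tau_1+\ell)$ is admissible. It extends along $\alpha$ with nonzero derivative, and its values converge to $\Phi(\xi+\ell)$. The admissible germ $g^{-1}$ therefore extends along a path converging to $\Phi(\xi+\ell)$, and has no limit along it. Its singular set contains $\Phi(\mathcal K+\ell)$, and $\Phi$ is locally injective.
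\end{proof}

\subsection{The incomplete case}

Let $S$ be an incomplete sheet over a box $D\times D'$. Fix a point $u_0\in S$ that is not critical for $\tau$. Let $(X_r)_{r\geq0}$ be a planar Brownian motion issued from $\tau(u_0)$. It almost surely avoids the countably many critical values of $\tau|_S$ at positive times. Let $(Z_r)_{0\leq r<\zeta}$ be its maximal lift to $S$ through $\tau$, starting at $u_0$. By conformal invariance, $Z$ is, up to a change of time, the maximal lift through $t$ of a Brownian path of $D$. Since $S$ is incomplete, the event
\[ \mathcal E=\{\,t(Z_r)\text{ converges to a point $\xi$ of $D$ as }r\to\zeta\,\} \]
has positive probability. On $\mathcal E$, the function $\tau$ does not extend to $\xi$ along the path $t(Z)$. The point $\xi$ lies on a Brownian path, so it almost surely avoids any given polar set.

The main point is that, when $\zeta=\infty$, long excursions of $\tau$ can be made late on the path at a small cost in $t$, and can be aimed at prescribed points. A \emph{datum} will consist of rational numbers $c$, $\varepsilon>0$, $\delta>0$, a vector $P\in\Lambda$ with $\re P<0$, and a piecewise affine path $\beta:[0,1]\to\C$ with $\beta(0)=0$, rational break times and vertices in $\mathbb Q(i)$. There are countably many data. Given one, let $T_k$ be the first time at which $\re(X_r+kP)=c$. For large $k$ these stopping times are finite and increase to infinity.

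\begin{lemma}\label{lem:lasso}
There is a set $E(S)\subset\C/\Lambda$ of zero area, containing the classes of the critical values of $\tau|_S$, with the following property. Fix a class outside $E(S)$. Almost surely on $\mathcal E\cap\{\zeta=\infty\}$, for every datum, every large enough $k$, and every $v$ in this class with $|v-X_{T_k}-\beta(1)|<\delta/2$, there is a path $\eta:[0,1]\to S$ such that $\eta(0)=Z_{T_k}$, $\tau(\eta(1))=v$ and
\[ |\tau(\eta(r))-X_{T_k}-\beta(r)|<\delta,\qquad |t(\eta(r))-t(\eta(0))|<\varepsilon\qquad(0\leq r\leq1). \]
\end{lemma}

\begin{proof}
It suffices to treat one datum. Let $\rho=\max|\beta|+\delta$, and let $T_k'$ be the first time after $T_k$ at which $|X_r-X_{T_k}|=\rho$. Let $A_k$ be the event that $T_k<\zeta$ and that one of the following occurs: either $\zeta\leq T_k'$, or $|t(Z_r)-t(Z_{T_k})|\geq\varepsilon$ for some $r\in[T_k,T_k']$. Let $p_k$ be the conditional probability of $A_k$ given the path up to time $T_k$.

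If $j\,|\re P|>\rho$, then $T'_k\leq T_{k+j}$, so $A_k$ is determined at time $T_{k+j}$. On $\mathcal E\cap\{\zeta=\infty\}$, only finitely many $A_k$ occur. L\'evy's form of the Borel--Cantelli lemma~\cite[Theorem 12.15]{Wi} states that, for an adapted sequence of events, almost surely infinitely many occur if and only if the sum of their conditional probabilities diverges. Applying it to each residue class of $k$ modulo $j$, we get
\[ \sum_k p_k<\infty\qquad\text{almost surely on }\mathcal E\cap\{\zeta=\infty\}. \]

Let $N_k$ be the set of the points $v$ with $|v-X_{T_k}-\beta(1)|<\delta/2$ for which no path $\eta$ exists. The existence of $\eta$ is an open condition on the pair $(Z_{T_k},v)$, so there is no difficulty with measurability.

Consider a Brownian motion issued from $0$, and the event that it stays within $\delta$ of $\beta(r)$ for all $r\in[0,1]$. Restricted to this event, the law of its position at time $1$ has density at least some $\kappa>0$ on the disc $\{|v-\beta(1)|<\delta/2\}$. Indeed, the bridge from $0$ to $v$ is the standard bridge plus $rv$, and the standard bridge stays within $\delta/2$ of $\beta(r)-r\beta(1)$ with positive probability.

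If $X_{T_k+r}-X_{T_k}$ follows $\beta$ in this way and $X_{T_k+1}\in N_k$, then $A_k$ occurs, for otherwise $r\mapsto Z_{T_k+r}$ would be a suitable path $\eta$. By the strong Markov property,
\[ p_k\geq\kappa\operatorname{area}(N_k)\qquad\text{on }\{T_k<\zeta\}. \]
So, almost surely on $\mathcal E\cap\{\zeta=\infty\}$, the areas of the $N_k$ are summable, and almost every class in $\C/\Lambda$ meets only finitely many $N_k$. Fubini's theorem concludes the proof.
\end{proof}

Let $\Sigma'$ be the set of the points of $\Delta^*$ at which the class of $\tau$ belongs to $E(S)$ for some incomplete sheet $S$. It is negligible, and it depends only on $\F$ and the choices made above, not on any curve.

\begin{proposition}\label{prop:incomplete}
Let $C\subset M$ be a smooth curve that wraps around $q$ and has no tangency with $\F$ in $\Sigma'$. If $W$ is not complete, then some admissible germ from $C$ to itself has a non-polar singular set.
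\end{proposition}

\begin{proof}
Let $\Phi,c,P,I,G,V$ be as in Definition~\ref{def:wrap}. When the lift of a Brownian path to $W$ fails, it almost surely does so at a point where $C$ is transverse to $\F$. By the Markov property, there are a box $B$ for which $t:C\cap B\to D$ is an isomorphism and an incomplete sheet $S$ over $B$ whose trace on $U_C$ lies in $W$. We identify $D$ with $C\cap B$, and $S$ with an open subset of $W$.

Let $\tau_0$ be a local inverse of $\Phi$. Join $\tau_0$ to $u_0$ by a fixed path in $W$, and follow it by $Z$. Call $\alpha$ the resulting path. On $\mathcal E$, its projection to $C$ converges to $\xi$. By~\eqref{eq:admissible}, the germs
\[ h_k=\Phi(\tau_0+kP),\qquad k\geq0, \]
are admissible. We claim that, almost surely on $\mathcal E$, the point $\xi$ is a singularity of some $h_k$. This proves the proposition: for some fixed $k$ it happens with positive probability, and $\xi$ almost surely avoids any given polar set.

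Suppose first that $\zeta<\infty$. Then $\tau$ is bounded and converges along $\alpha$. For large $k$, the values of $\tau+kP$ stay in a compact subset of $H$, and $h_k$ extends along the projection of $\alpha$ as $\Phi(\tau+kP)$. Since $\Phi$ is a local biholomorphism, an extension of $h_k$ to $\xi$ would give one of $\tau$. This proves the claim in this case.

Suppose now that $\zeta=\infty$. To a path of $G$ that ends at a point $v\in V$ and misses the other points of $V$, we associate a \emph{lasso}: follow the path until just before it first reaches $v$, turn once around $v$ on a tiny circle, and return along the same path. For $a\in I$, choose simple arcs in $G$ from $a$ to the points of $V$, meeting only at $a$. Their lassos generate the fundamental group of $G\setminus V$. If $\delta$ is small, the same is true of any system of paths that are uniformly $2\delta$-close to these arcs, have a common origin $a'\in I$, and end at the points of $V$. Each arc is within $\delta/4$ of a path $a+\beta$, with $\beta$ as in a datum, and these paths $\beta$ will serve for all $a'$ with $|a'-a|<\delta/4$. As $I$ is compact, finitely many pairs $(\beta,\delta)$ serve for all the points of $I$.

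At time $T_k$ there is an integer $n$ such that $a'=X_{T_k}+kP+2\pi in$ belongs to $I$. By (i) and the hypothesis on $C$, the classes of the points of $V$ lie outside $E(S)$. So Lemma~\ref{lem:lasso} applies. Given $\varepsilon$, for all large $k$ it provides paths in $S$ issued from $Z_{T_k}$, along which $t$ moves by less than $\varepsilon$, and whose images under $\tau+kP+2\pi in$ form a system of paths as above. The function $\tau|_S$ has no critical point over the classes of $V$. Hence the corresponding lassos lift to \emph{closed} loops of $S$ based at $Z_{T_k}$, along which $t$ moves by less than $2\varepsilon$.

These lassos generate the fundamental group of $G\setminus V$ at $a'$. By (ii), (iii) and the periodicity of $\Phi$, some product $\omega_k$ of the lifted loops and their inverses transforms the germ $\Phi(\tau+kP)$ into $\Phi(\tau+(k+1)P)$. Whatever the length of the product, $t$ moves by less than $2\varepsilon$ along it. Since $\varepsilon$ is arbitrary, we obtain such loops $\omega_k$ for all $k\geq k_0$, with projections to $C$ of diameter tending to zero.

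Increase $k_0$ so that $\re(\tau+k_0P)\leq c$ on $\alpha$ up to time $T_{k_0}$. For each $k\geq k_0$, insert $\omega_k$ in $\alpha$ at time $T_k$. The projection of the new path still converges to $\xi$, and $h_{k_0}$ extends along it. Indeed, between $\omega_{k-1}$ and $\omega_k$ its continuation is $\Phi(\tau+kP)$, which is defined because $\re(\tau+kP)\leq c$ up to time $T_k$. The values of this continuation just before and just after $\omega_k$ lie respectively on the circles
\[ \Phi(\{\re\tau=c\})\qquad\text{and}\qquad\Phi(\{\re\tau=c+\re P\}). \]
These circles are disjoint, so the continuation has no limit. Hence $\xi$ is a singularity of $h_{k_0}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The point $q$ is not a base point, so the pencil is defined by a rational function $R$ that is holomorphic at $q$, with $R(q)=0$. The separatrices of $q$ are thick, hence not algebraic, so $R$ does not vanish identically on either of them. By Lemmas~\ref{lem:pencil} and~\ref{lem:wrap}, for almost every small $s$ the curve $C_s$ is smooth, lies in $M$, wraps around $q$, and has no tangency in the negligible set $\Sigma(U)\cup\Sigma'$. Proposition~\ref{prop:complete} or Proposition~\ref{prop:incomplete} then applies, according to whether $W$ is complete or not. This proves the first item.

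For the second, apply Theorem~\ref{thm:lefschetz} with $C_1=C_s$. For almost every member $C'$ of a regular pencil, if one admissible germ from $C'$ to $C_s$ had a polar singular set, then so would all the admissible germs from $C_s$ to itself. This contradicts the first item. \qed

\subsection{Proof of Corollary~\ref{cor:generic}}

Assume that $\F$ has hyperbolic singularities and no invariant algebraic curve. We check that every leaf is thick, by the argument of~\cite[Lemma 4.1]{CDFG}. All the nonempty closed invariant subsets of $M$ meet a fixed line contained in $M$. By compactness, the closure of a given leaf contains a minimal one, say $\mathcal M$. Some leaf of $\mathcal M$ has a loop whose holonomy $g$ is a contraction. Indeed, if $\mathcal M$ accumulates at a singularity, it contains a separatrix. Otherwise it is a compact minimal set, and such a set contains a loop with hyperbolic holonomy by the theorem of Bonatti, Langevin and Moussu~\cite{BLM}.

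Linearize $g$ on a transversal disc, with fixed point $0$. If $0$ were isolated in the trace of $\mathcal M$, then $\mathcal M$ would be a leaf closed in $M$. Its closure would be an algebraic curve, by the theorems of Remmert--Stein and Chow. So $0$ is not isolated, and its leaf, which is dense in $\mathcal M$, crosses the disc at a point $a\neq0$. Let $g_1$ be a holonomy germ with $g_1(0)=a$. For large $n$, the maps $g^n$ and $g_1\circ g^n$ are injective contractions of the disc with disjoint images. Their limit set has positive dimension and lies in $\mathcal M$. This proves the first item.

For almost every polynomial vector field of degree $n\geq2$, the singularities are hyperbolic and all the leaves other than the line at infinity are dense. This is the theorem of Khudai-Verenov and Ilyashenko, see~\cite[Section 28]{IY}. The singularities in $\C^2$ are then thick, which gives the second item. Finally, for almost every such field the base point of the pencil of vertical lines is not a singularity, so this pencil is regular. \qed

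\end{document}
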